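# Conjugacy of subgroups with property (FA) in Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Gamma$ be a finitely generated group with Serre's property (FA). We prove that, up to conjugacy, only finitely many homomorphisms $\Gamma\to W$ have an image whose parabolic closure has no affine component of rank $\geq 3$. This determines exactly when $W$ has finitely many conjugacy classes of subgroups isomorphic to $\Gamma$, and gives the growth rate of the number of conjugacy classes of homomorphisms. A uniform variant contains Caprace's theorem on $2$-spherical subgroups. The proofs use chains of walls to construct actions on trees without passing to a subgroup of finite index.

## 1 Introduction

### 1.1 Conjugacy of subgroups with property (FA)

A group has *property (FA)* if it fixes a vertex whenever it acts without inversions on a simplicial tree. By [21, Section I.6.5], this holds for any group generated by a finite set $T$ such that all elements of $T\cup T^2$ have finite order. We call such a group a *Serre group*. The *$2$-spherical* groups form the subclass in which any two elements of $T$ are required to generate a finite group.

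These three classes differ already among subgroups of Coxeter groups. The rotation subgroup of a cocompact hyperbolic triangle group is a Serre group. It is not $2$-spherical, since nontrivial rotations which generate a finite group have the same centre. The fundamental group of the Weber–Seifert manifold is a torsion-free subgroup of the Coxeter group $[5,3,5]$, and it has (FA) because the manifold is not Haken [7].

Throughout, $(W,S)$ is a Coxeter system with $S$ finite. P.-E. Caprace [8, Theorem A] proved that $W$ has finitely many conjugacy classes of $2$-spherical subgroups exactly when it has no irreducible affine parabolic subgroup of rank $\geq3$. He also gave three sufficient conditions for finiteness in the presence of such parabolic subgroups. His model was the theorem of E. Rips and Z. Sela on one-ended subgroups of hyperbolic groups [20].

Since then, C. Druţu and M. Sapir [15] have shown that a finitely generated group with (FA) has finitely many conjugacy classes of non-parabolic homomorphisms to a relatively hyperbolic group. Many Coxeter groups are not relatively hyperbolic, however. For mapping class groups, J. Behrstock, Druţu and Sapir [2] showed that infinitely many classes of homomorphisms force a *finite index subgroup* of the source to act on a real tree without a fixed point. For Coxeter groups such a conclusion would carry no information, because every infinite subgroup of $W$ virtually maps onto $\mathbb Z$ by [18].

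We call a parabolic subgroup *Euclidean* if it is irreducible, affine and of rank $\geq3$. A *Euclidean component* of a subset of $W$ is a Euclidean direct component of its parabolic closure. The Euclidean components of a homomorphism are those of its image. We write $\mathbb Z\text{-rk}$ for the largest rank of a free abelian subgroup.

**Theorem A.** *Let $\Gamma$ be a finitely generated group with property (FA).*

*(i) There are finitely many conjugacy classes of homomorphisms $\Gamma\to W$ with no Euclidean component.*

*(ii) The subgroups of $W$ isomorphic to $\Gamma$ form finitely many conjugacy classes if and only if none of them has a Euclidean component.*

*(iii) The conditions in (ii) hold in each of the following cases:*

- *$W$ has no Euclidean parabolic subgroup;*
- *$\Gamma$ has no nontrivial free abelian normal subgroup and $\mathbb Z\text{-rk}(\Gamma)\geq\mathbb Z\text{-rk}(W)-1$;*
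- *all Euclidean parabolic subgroups have finite centralizers and $\Gamma$ is not infinite virtually abelian.*

The remaining homomorphisms can be counted. Let $E$ be a standard parabolic subgroup, possibly trivial, all of whose components are Euclidean. Write $E=\Lambda\rtimes F$, where $\Lambda$ is the translation lattice and $F$ is finite. Each homomorphism $\varphi\colon\Gamma\to F$ makes $\Lambda$ into a $\Gamma$-module $\Lambda_\varphi$. Let $b(\Gamma,W)$ be the maximum of $\dim H^1(\Gamma,\Lambda_\varphi\otimes\mathbb R)$ over the finitely many pairs $(E,\varphi)$.

**Corollary B.** *Let $\Gamma$ be as in Theorem A, with a fixed finite generating set. Let $N(n)$ be the number of conjugacy classes of homomorphisms $\Gamma\to W$ having a representative which sends all generators to elements of length $\leq n$. There is $C\geq1$ such that, for all $n\geq1$,*
$$C^{-1}n^{b(\Gamma,W)}\leq N(n)\leq Cn^{b(\Gamma,W)}.$$
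*In particular, $\mathrm{Hom}(\Gamma,W)$ is finite modulo conjugation if and only if $b(\Gamma,W)=0$.*

### 1.2 A uniform finiteness theorem

Theorem A treats one group at a time, whereas [8] treats all $2$-spherical groups together. The next result has this uniformity, and it allows elements of infinite order.

**Theorem C.** *Let $K\geq0$. Up to conjugacy, there are finitely many subsets $T\subset W$ with no Euclidean component such that each element of $T\cup T^2$ is conjugate to an element of length $\leq K$.*

No bound on $|T|$ is assumed. The elements of finite order of $W$ form finitely many conjugacy classes. Hence *$W$ has finitely many conjugacy classes of Serre subgroups with no Euclidean component.* Together with Lemma 15 below, this gives all four assertions of [8, Theorem A] with "$2$-spherical" replaced by "Serre".

Theorem C is a qualitative analogue, for an arbitrary Coxeter group, of the Bochi-type inequality of E. Breuillard and K. Fujiwara for hyperbolic spaces [5].

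### 1.3 Splittings

Theorem A is deduced from the following statement, which makes no fixed point assumption.

**Theorem D.** *Assume that $W$ is irreducible and not Euclidean. Let $\Gamma$ be finitely generated, and let $\rho_n\colon\Gamma\to W$, $n\in\mathbb N$, be pairwise non-conjugate homomorphisms whose images have parabolic closure $W$. Then $\Gamma$ splits nontrivially over a subgroup $C$ such that, for infinitely many $n$, the group $\rho_n(C)$ is virtually abelian or lies in a proper parabolic subgroup.*

Here is an outline of the proof. To each infinite irreducible parabolic subgroup $P$ we attach a pseudo-metric $d_P$, which counts certain chains of walls. If the $\rho_n$ diverge for $d_W$, the Bestvina–Paulin method [3] gives a real tree, to which we apply a theorem of V. Guirardel [17]. Otherwise we go through the conjugacy classes of the subgroups $P$ in order of decreasing rank. Each class gives a simplicial tree, and a fixed vertex in this tree allows us to pass to the next class. No subgroup of finite index is needed, because two distinct conjugates of $P$ never commute.

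The main geometric input is the Grid Lemma of Caprace and P. Przytycki [9, Lemma 2.8], which rests on [8]. C. Cashen, M. Chu and J. Tao [10, 11] have recently constructed an acylindrical hyperbolic model and a relative hierarchically hyperbolic structure for $W$. Lemmas 5 and 10 and Proposition 7 are counterparts for $d_P$ of properties of that structure. We claim no novelty for them, and give direct proofs in the form we need. The construction of the simplicial trees borrows ideas from [4] and [15].

## 2 Preliminaries

### 2.1 Chambers and walls

We refer to [12] for standard facts. We identify chambers with elements of $W$ and view half-spaces as sets of chambers. The wall of a half-space $\alpha$ is $\partial\alpha$, and the reflection through a wall $m$ is $r_m$. The set of walls separating two chambers $x,y$ is $M(x,y)$, and $d(x,y)=|M(x,y)|$ is the word metric.

Two walls *cross* if each side of one meets each side of the other. Equivalently, they are distinct and the product of their reflections has finite order. A *chain* is the set of walls of a strictly nested family of half-spaces. A subset of $M(x,y)$ is a chain if and only if no two of its walls cross. Two chains form a *grid* if every wall of one crosses every wall of the other.

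By Selberg's lemma we may fix a torsion-free normal subgroup $W_0$ of finite index in $W$.

**Lemma 1.**

*(i) Sets of pairwise crossing walls have bounded cardinality.*

*(ii) If $h\in W_0$ and $m$ is a wall, then $hm$ does not cross $m$.*

*(iii) Let $g\in W$ and let $\alpha$ be a half-space with $g\alpha\subsetneq\alpha$. For each chamber $z$ there is $n\in\mathbb Z$ such that $g^kz\in\alpha$ if and only if $k>n$.*

*Proof.* Assertion (i) is [19, Lemma 3]. Assertion (ii), which goes back to [14], holds because $r_{hm}r_m=h(r_mh^{-1}r_m)\in W_0$. In (iii), the half-spaces $g^{-k}\alpha$ increase strictly with $k$. Two chambers are separated by finitely many walls, so these half-spaces have empty intersection and their union is $W$. ∎

### 2.2 Parabolic subgroups

We write $\mathrm{Pc}$ for the parabolic closure. For a set of walls, it means the parabolic closure of their reflections. We use the following facts freely.

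- Nested parabolic subgroups of equal rank coincide.
- A parabolic subgroup contained in $W_J$ is parabolic in $(W_J,J)$. It is therefore a product of parabolic subgroups of the components of $W_J$.
- Finite subgroups have finite parabolic closure. Proper parabolic subgroups of a Euclidean one are finite.
- A wall *cuts* the residue $wW_J$, that is, separates two of its chambers, if and only if its reflection lies in $wW_Jw^{-1}$.
- The nearest point projection $W\to W_J$ is $1$-Lipschitz and $W_J$-equivariant. Hence a subset of $W_J$ which is conjugate in $W$ into the ball of radius $K$ is also conjugate into that ball in $W_J$.

Let $\mathcal P$ be the set of infinite irreducible parabolic subgroups.

**Lemma 2.** *Let $\alpha\supsetneq\gamma$ be half-spaces. Then $\mathrm{Pc}(\partial\alpha,\partial\gamma)$ belongs to $\mathcal P$, and it contains $r_{\partial\beta}$ whenever $\alpha\supset\beta\supset\gamma$.*

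*Proof.* The two reflections generate an infinite dihedral group. They therefore lie in a single infinite component of their parabolic closure, which proves the first claim. A residue with stabilizer $\mathrm{Pc}(\partial\alpha,\partial\gamma)$ has a chamber in $\gamma$ and a chamber outside $\alpha$. So it is cut by $\partial\beta$. ∎

Let $P=wW_Jw^{-1}\in\mathcal P$, and let $J^\perp$ be the set of elements of $S\setminus J$ which commute with $J$. By [13, Proposition 5.5] (see also [9, Lemma 2.1]), the set $J$ is determined by $P$, and the normalizer of $P$ is the parabolic subgroup
$$N(P)=P\times P^\perp,\qquad\text{where } P^\perp=wW_{J^\perp}w^{-1}=C_W(P).$$
We call $J$ the *type* of $P$. The residue $R_P=wW_{J\cup J^\perp}$ depends only on $P$, and its stabilizer is $N(P)$. If $W$ is irreducible and $P\neq W$, then $N(P)\ne W$.

Two subgroups $P,Q\in\mathcal P$ are *transverse* if neither normalizes the other.

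**Lemma 3.** *Let $P,Q\in\mathcal P$.*

*(i) If $P$ and $Q$ share a reflection, they are nested or transverse.*

*(ii) If $P$ and $Q$ are distinct and have the same type, they are transverse.*

*Proof.* Suppose that $P\subset N(Q)$. Since $P$ is irreducible, either $P\subset Q$ or $P\subset Q^\perp$. In the second case $P\cap Q=1$ and the two types are disjoint. Both assertions follow. ∎

### 2.3 Ultrapowers

Fix a non-principal ultrafilter on $\mathbb N$, to which the words "almost all" refer. An *internal* chamber, wall, parabolic subgroup or set is a sequence of such objects, taken modulo equality for almost all $n$. We write ${}^*W$, ${}^*W_0$, ${}^*\mathcal P$ and ${}^*\mathbb Z$ for the corresponding ultrapowers. Relations and functions extend termwise, and our lemmas about $W$ apply termwise to internal objects.

There are finitely many types, so each $P\in{}^*\mathcal P$ has a type and a rank. A non-negative element of ${}^*\mathbb Z$ is *finite* if it is an ordinary integer, and *infinite* otherwise. On an internal set given by a sequence of nonempty finite sets, every internal integer-valued function attains its maximum.

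## 3 Chains of walls

### 3.1 The pseudo-metrics $d_P$

Let $P\in\mathcal P$. A *$P$-chain* is a chain whose reflections lie in $P$ and in which any two distinct walls have parabolic closure $P$. Subsets of $P$-chains are $P$-chains. Set
$$d_P(x,y)=\max\{|A| : A\subset M(x,y)\text{ is a $P$-chain}\}.$$
Since $M(x,y)\subset M(x,z)\cup M(z,y)$, this is a pseudo-metric. We have $d_P\leq d$ and $d_{gPg^{-1}}(gx,gy)=d_P(x,y)$. If $z$ lies on a minimal gallery from $x$ to $y$, then
$$d_P(x,z)\leq d_P(x,y).\tag{1}$$

**Lemma 4.** *There is a constant $L=L(W,S)\geq 2$ with the following property. If a $P$-chain $A$ and a chain $B$, each of $L$ walls, form a grid, then either $P=\mathrm{Pc}(B)$ is Euclidean or $\mathrm{Pc}(B)$ centralizes $P$.*

*Proof.* The Grid Lemma [9, Lemma 2.8] provides a constant $N$ with the following property. Let $A=\{a_0,\dots,a_k\}$ and $B=\{b_0,\dots,b_l\}$ be chains, listed in order, which form a grid, with $k,l>2N$. Put $A'=\{a_N,\dots,a_{k-N}\}$. Then either $\mathrm{Pc}(A)=\mathrm{Pc}(B)$ is irreducible affine and contains a Euclidean triangle group, or $\mathrm{Pc}(A'\cup B)=\mathrm{Pc}(A')\times\mathrm{Pc}(B)$.

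Take $L=2N+2$. Then $A'$ has two walls, so $\mathrm{Pc}(A')=\mathrm{Pc}(A)=P$. ∎

We fix this constant $L$ from now on.

### 3.2 Transverse parabolic subgroups

The inequality below is of the kind discovered by Behrstock for subsurface projections [1].

**Lemma 5.** *Let $P,Q\in\mathcal P$ be transverse. Then $R_Q$ has $d_P$-diameter at most $1$. Moreover, writing $d_P(x,R_Q)=\max_{q\in R_Q}d_P(x,q)$, we have for every chamber $x$*
$$\min\{d_P(x,R_Q),\,d_Q(x,R_P)\}\leq L.$$

*Proof.* At most one wall of a $P$-chain cuts $R_Q$, since otherwise $P\subset N(Q)$. This proves the first claim.

Suppose that both numbers exceed $L$. Then some $P$-chain $A$ of $L$ walls separates $x$ from all of $R_Q$, and some $Q$-chain $B$ of $L$ walls separates $x$ from all of $R_P$. Let $a\in A$ and $b\in B$, and let $\alpha,\beta$ be their sides not containing $x$.

The wall $a$ cuts $R_P\subset\beta$, so $\alpha\cap\beta$ and $\beta\setminus\alpha$ are nonempty. Symmetrically, $\alpha\setminus\beta$ is nonempty. Since $x\notin\alpha\cup\beta$, the walls $a$ and $b$ cross. By Lemma 4, $Q$ equals or centralizes $P$, a contradiction. ∎

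### 3.3 Chambers at infinite distance

In this subsection $x$ and $y$ are internal chambers.

**Lemma 6.** *Any sequence of distinct internal walls in $M(x,y)$ has an infinite subsequence which is a $Q$-chain for some $Q\in{}^*\mathcal P$. In particular, if $d(x,y)$ is infinite, then so is $d_Q(x,y)$ for some $Q$.*

*Proof.* By Lemma 1(i) and Ramsey's theorem, we may pass to a subsequence $(m_i)$ whose sides containing $y$ are monotone for inclusion. We may also assume that the rank of $\mathrm{Pc}(m_i,m_j)$ is the same for all $i<j$. By Lemma 2 we have $\mathrm{Pc}(m_i,m_j)\subset\mathrm{Pc}(m_1,m_k)$ for $i<j\leq k$. Hence all these groups coincide. ∎

**Proposition 7.** *Suppose that $d_Q(x,y)$ is finite for all $Q\in{}^*\mathcal P$ of rank $>k$. Then $d_P(x,y)$ is infinite for only finitely many $P\in{}^*\mathcal P$ of rank $k$.*

*Proof.* Call a wall $m$ *$P$-remote* if it belongs to a $P$-chain of $L+1$ walls whose other members separate $x$ from $m$. We first make an observation.

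$(*)$ *If $m$ is $P$-remote, $m'$ is $Q$-remote and $r_m,r_{m'}\in P\cap Q$, then $P$ and $Q$ are nested.*

Indeed, $m$ cuts $R_Q$, so it separates $x$ from some $q\in R_Q$. Then $d_P(x,q)>L$. Likewise $d_Q(x,p)>L$ for some $p\in R_P$. By Lemma 5 the groups are not transverse, and Lemma 3(i) applies.

Suppose now that $P_1,P_2,\dots$ are distinct, of rank $k$, and that all $d_{P_i}(x,y)$ are infinite. Choose distinct walls $m_i\in M(x,y)$ such that $m_i$ is $P_i$-remote. By Lemma 6 we may assume that they form a $Q$-chain, monotone in $i$. After discarding $L$ of them, they are all $Q$-remote.

By $(*)$, the groups $Q$ and $P_i$ are nested for each $i$. If $Q\subset P_i\cap P_j$, then $(*)$ applied to $m_i$ and $m_j$ shows that $P_i$ and $P_j$ are nested, so $i=j$. Thus $Q$ contains all the $P_i$ but at most one, and its rank exceeds $k$. This is a contradiction, since $d_Q(x,y)$ is infinite. ∎

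## 4 The simplicial tree associated with a type

Fix the type $J$ of an element of $\mathcal P$. Let $X$ be a nonempty set of internal chambers with the following two properties:

- $X$ contains every minimal gallery between two of its elements;
- $d_Q(x,y)$ is finite whenever $x,y\in X$ and $Q\in{}^*\mathcal P$ has rank $>|J|$.

In the rest of this section, $P$ and $Q$ denote elements of ${}^*\mathcal P$ of type $J$. By Lemma 3(ii), Lemma 5 applies whenever $P\neq Q$.

### 4.1 Construction of the tree

For $x,y\in X$, let $D(x,y)$ be the set of those $P$ for which $d_P(x,y)$ is infinite. It is finite by Proposition 7. The condition $D(x,y)=\varnothing$ is an equivalence relation on $X$, and we let $V_0$ be its set of classes. For $c,c'\in V_0$ the set $D(c,c')$ is well defined. So is the finiteness of $d_P(c,c')$ and, for $P\ne Q$, that of $d_P(c,R_Q)$.

Join $c\in V_0$ to $P$ by an edge if $D(c,c')=\{P\}$ for some $c'\in V_0$. Let $V_1$ be the set of those $P$ which lie on an edge. Each of them has at least two neighbours. We obtain a bipartite graph $\mathcal T_J(X)$ with vertex set $V_0\sqcup V_1$, on which the stabilizer of $X$ in ${}^*W$ acts without inversions.

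**Proposition 8.** *The graph $\mathcal T_J(X)$ is a tree.*

*Proof.* We first prove that
$$\text{if $c$ is adjacent to $P$ and $Q\neq P$, then $d_Q(c,R_P)$ is finite.}\tag{2}$$
Let $D(c,c')=\{P\}$. One of $d_P(c,R_Q)$ and $d_P(c',R_Q)$ is infinite. By Lemma 5, one of $d_Q(c,R_P)$ and $d_Q(c',R_P)$ is finite. Since $d_Q(c,c')$ is finite, both are, which proves (2). It follows that $D(c,c'')=\{P\}$ for any two distinct neighbours $c,c''$ of $P$.

Next let $c_0,P_1,c_1,\dots,P_k,c_k$ be a path without backtracking. We claim that
$$d_{P_k}(c_0,c_{k-1})\text{ is finite and }d_{P_k}(c_0,c_k)\text{ is infinite.}\tag{3}$$
The second assertion follows from the first, which is trivial for $k=1$. Let $k>1$, and put $P=P_{k-1}$ and $Q=P_k$. By induction $d_P(c_0,c_{k-1})$ is infinite, and by (2) $d_P(c_{k-1},R_Q)$ is finite. Hence $d_P(c_0,R_Q)$ is infinite, so $d_Q(c_0,R_P)$ is finite by Lemma 5. As $d_Q(c_{k-1},R_P)$ is finite by (2), the claim follows. In particular $c_0\neq c_k$, so the graph has no cycle.

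Finally we show, by induction on $|D(x,y)|$, that the classes of any $x,y\in X$ are joined by a path. This is clear if $|D(x,y)|\leq1$. Otherwise choose $P\neq Q$ in $D(x,y)$. After exchanging $x$ and $y$ if necessary, $d_P(x,R_Q)$ is infinite. Then, successively, $d_Q(x,R_P)\leq L$, the number $d_Q(y,R_P)$ is infinite, and $d_P(y,R_Q)\leq L$.

On an internal minimal gallery from $x$ to $y$, let $z$ be the first chamber with $d_P(z,R_Q)\leq L$. Then $z\in X$ and $z\neq x$. Lemma 5, applied to the preceding chamber, gives $d_Q(z,R_P)\leq L+1$. Hence $d_Q(x,z)$ and $d_P(z,y)$ are finite. In view of (1),
$$D(x,z)\subset D(x,y)\setminus\{Q\},\qquad D(z,y)\subset D(x,y)\setminus\{P\},$$
and the induction hypothesis applies to both pairs. ∎

### 4.2 Elements of finite displacement

**Lemma 9.** *Let $g\in{}^*W$ stabilize $X$. If $d(z,gz)$ is finite for some internal chamber $z$, not necessarily in $X$, then $g$ fixes a vertex of $\mathcal T_J(X)$.*

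*Proof.* Let $P\neq Q$ be in $V_1$, and let $c$ be the neighbour of $P$ in the direction of $Q$. We first check that $d_P(c,R_Q)$ is finite. Extend the path from $P$ to $Q$ to a path $c',P,c,\dots,Q,c''$ without backtracking. By (3), used in both directions, $d_Q(c,c'')$ is infinite and $d_P(c,c'')$ is finite. By (2), $d_Q(c'',R_P)$ is then infinite. So $d_P(c'',R_Q)$ is finite by Lemma 5, and hence so is $d_P(c,R_Q)$.

Suppose that $g$ fixes no vertex. Let $P\in V_1$ lie on its axis, and put $P^{\pm}=g^{\pm1}Pg^{\mp1}$. Choose $u\in R_{P^-}$ and $v\in R_{P^+}$. The neighbours of $P$ in the directions of $P^-$ and $P^+$ are distinct, so $k=d_P(u,v)$ is infinite by the preceding paragraph. Let $\alpha_1\supsetneq\dots\supsetneq\alpha_k$ be half-spaces containing $v$ but not $u$, whose walls form a $P$-chain. Put $\alpha=\alpha_{L+1}$ and $\beta=\alpha_{k-L}$.

A chamber $w\notin\beta$ satisfies $d_P(w,R_{P^+})>L$. A chamber $w\in g\alpha$ satisfies $d_P(g^{-1}w,R_{P^-})>L$, that is, $d_{P^+}(w,R_P)>L$. By Lemma 5 we obtain $g\alpha\subset\beta\subsetneq\alpha$.

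Lemma 1(iii) gives $n\in{}^*\mathbb Z$ with $g^nz\notin\alpha$ and $g^{n+1}z\in\alpha$. Then $g^{n+2}z\in\beta$, so
$$2\,d(z,gz)\geq d(g^nz,g^{n+2}z)\geq k-2L.$$
This contradicts the finiteness of $d(z,gz)$. ∎

## 5 The real tree associated with $W$

In this section $W$ is infinite, irreducible and not Euclidean, and we write $\delta=d_W$. The centre of $W$ is trivial, so Lemma 4 says that
$$\text{no $W$-chain of $L$ walls forms a grid with a chain of $L$ walls.}\tag{4}$$

### 5.1 Two consequences of the absence of grids

The next argument adapts A. Genevois' construction of hyperbolic metrics on cube complexes [16]. Compare the fine chain metric of [10]. Let $\langle y,z\rangle_x$ be the largest size of a $W$-chain in $M(x,y)\cap M(x,z)$, and let $(y|z)_x$ be the Gromov product for $\delta$.

**Lemma 10.** *For all chambers $x,y,z,w$ the following hold.*

*(i) If $z$ lies on a minimal gallery from $x$ to $y$, then $\delta(x,z)+\delta(z,y)\leq\delta(x,y)+2L$.*

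*(ii) $\langle y,z\rangle_x-2L\leq(y|z)_x\leq\langle y,z\rangle_x+L$.*

*(iii) $(y|z)_x\geq\min\{(y|w)_x,(w|z)_x\}-4L$.*

*Proof.* Put $p=\langle y,z\rangle_x$ and $q=\langle x,z\rangle_y$. We claim that
$$p+q-2L\leq\delta(x,y)\leq p+q.\tag{5}$$
The upper bound holds because every wall of $M(x,y)$ separates $z$ from $x$ or from $y$. For the lower bound we may assume that $p,q>L$. Choose $W$-chains given by half-spaces $\alpha_1\supsetneq\dots\supsetneq\alpha_p$ containing $y,z$ but not $x$, and $\beta_1\supsetneq\dots\supsetneq\beta_q$ containing $y$ but neither $x$ nor $z$.

The positions of $x,y,z$ show that $\partial\alpha_i$ crosses $\partial\beta_j$ unless $\beta_j\subsetneq\alpha_i$. Hence $\beta_L\subsetneq\alpha_{p-L+1}$, for otherwise the last $L$ walls $\partial\alpha_i$ and the first $L$ walls $\partial\beta_j$ would form a grid. By Lemma 2, the walls of $\alpha_1,\dots,\alpha_{p-L},\beta_L,\dots,\beta_q$ form a $W$-chain. This proves (5).

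Assertion (i) is a special case of (5). Assertion (ii) follows by applying (5) to the three pairs in $\{x,y,z\}$.

For (iii), put $k=\min\{\langle y,w\rangle_x,\langle w,z\rangle_x\}$. By (ii) it suffices to show that $\langle y,z\rangle_x\geq k-L$, and we may assume that $k>L$. Choose $W$-chains given by half-spaces $\alpha_1\supsetneq\dots\supsetneq\alpha_k$ containing $y,w$, and $\beta_1\supsetneq\dots\supsetneq\beta_k$ containing $w,z$, none of which contains $x$.

By (4) there are $i,j>k-L$ such that $\partial\alpha_i$ and $\partial\beta_j$ do not cross. Both half-spaces contain $w$ and not $x$, so they are nested, say $\beta_j\subset\alpha_i$. Then $\alpha_1,\dots,\alpha_i$ contain both $y$ and $z$, as required. ∎

**Lemma 11.** *Let $\alpha_1\supsetneq\dots\supsetneq\alpha_L$ be half-spaces whose walls form a $W$-chain. If $h\in W_0$ preserves each $\alpha_i$, then $h=1$.*

*Proof.* Choose $u\notin\alpha_1$ and $v\in\alpha_L$. Each $\partial\alpha_i$ separates $\{u,h^ku\}$ from $\{v,h^kv\}$. At least $d(u,h^ku)-2d(u,v)$ walls separate $\{u,v\}$ from $\{h^ku,h^kv\}$, and they cross every $\partial\alpha_i$. If $h\neq1$, their number is unbounded as $k$ grows. By Lemma 1(i) and Ramsey's theorem, they then include a chain of $L$ walls, contradicting (4). ∎

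### 5.2 The limit tree and its stabilizers

Let $T\subset{}^*W$ be the internal set given by a sequence of nonempty finite subsets of $W$. Let $G$ be the subgroup of ${}^*W$ generated by $T$. Put
$$\lambda=\min_x\max_{t\in T}\delta(x,tx),$$
and let $o$ be an internal chamber realizing the minimum.

Assume that $\lambda$ is infinite. Consider the internal chambers $y$ for which $\delta(o,y)/\lambda$ is bounded by an ordinary integer, with the pseudo-metric given by the standard part of $\delta/\lambda$. Let $Y$ be the associated metric space. Its points are sets of internal chambers, and $G$ acts on it by isometries.

**Proposition 12.** *The space $Y$ is a real tree in which $G$ has no fixed point. Pointwise stabilizers in $G\cap{}^*W_0$ are abelian for nondegenerate arcs and trivial for nondegenerate tripods.*

*Proof.* Along a gallery, the $\delta$-distance from the first chamber changes by at most $1$ at each step. By Lemma 10(i), minimal galleries therefore project onto geodesics of $Y$. By Lemma 10(iii), $Y$ is $0$-hyperbolic, so it is a real tree. By the definition of $\lambda$, each point is moved a distance at least $1$ by some $t\in T$.

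For $p\neq q$ in $Y$, let $\Phi(p,q)$ be the set of internal half-spaces which contain every chamber of $q$ and no chamber of $p$. Consider a $W$-chain which separates a chamber of $p$ from a chamber of $q$ and has at least $\varepsilon\lambda$ walls, for some real $\varepsilon>0$. The walls in its middle third bound elements of $\Phi(p,q)$, because two chambers of the same point are at $\delta$-distance less than $\varepsilon\lambda/4$. Note also that two elements of $\Phi(p,q)$ whose walls do not cross are nested.

*Arcs.* Let $H$ be the subgroup of $G\cap{}^*W_0$ fixing $p$ and $q$. It preserves $\Phi(p,q)$. Let $\alpha\in\Phi(p,q)$, and let $\Omega$ be its ${}^*W_0$-orbit. By Lemma 1(ii), the set $\Omega\cap\Phi(p,q)$ is totally ordered.

For $\beta\supset\gamma$ in this set, let $\nu(\beta,\gamma)=-\nu(\gamma,\beta)\in{}^*\mathbb Z$ be the internal number of those $\eta\in\Omega$ with $\beta\supsetneq\eta\supset\gamma$. All such $\eta$ lie in $\Phi(p,q)$, so $\nu$ is additive. It is also $H$-invariant. Hence $h\mapsto\nu(\alpha,h\alpha)$ is a homomorphism $H\to{}^*\mathbb Z$, and its kernel preserves $\alpha$. Thus $[H,H]$ preserves every element of $\Phi(p,q)$, and it is trivial by Lemma 11.

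*Tripods.* Suppose that $1\neq h\in G\cap{}^*W_0$ fixes the endpoints $p_1,p_2,p_3$ of a nondegenerate tripod. By Lemma 10(ii) and the remark on middle thirds, for each $i$ there is a $W$-chain given by half-spaces $\alpha^i_1\subsetneq\dots\subsetneq\alpha^i_{2L}$ which belong to $\Phi(p_j,p_i)$ for both $j\neq i$.

For $i\neq j$, the half-spaces $\alpha^i_L$ and $\alpha^j_L$ are disjoint. Otherwise a common chamber, together with $p_1,p_2,p_3$, would show that the last $L$ walls of the two chains form a grid.

By Lemma 11, $h$ moves some $\alpha^i\in\{\alpha^i_1,\dots,\alpha^i_L\}$. By Lemma 1(ii), $h\alpha^i$ and $\alpha^i$ are nested. So $h^{\epsilon_i}\alpha^i\subsetneq\alpha^i$ for some sign $\epsilon_i$. Two of the three signs agree, and Lemma 1(iii) then provides a chamber lying in both of the corresponding half-spaces. This contradicts their disjointness. ∎

## 6 Splittings and uniform finiteness

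### 6.1 Two auxiliary facts

**Lemma 13.** *Let a finitely generated group $G$ act on a real tree without a fixed point. Suppose that, for some $k$, arc stabilizers have abelian subgroups of index $\leq k$ and tripod stabilizers have order $\leq k$. Then $G$ splits nontrivially over a virtually solvable subgroup.*

*Proof.* Pass to the minimal subtree. If it is a line, then $G$ is virtually solvable and maps onto $\mathbb Z$ or the infinite dihedral group, so we are done.

Otherwise we use Guirardel's corollary on tripod stabilizers [17, Introduction and Section 5]. Its hypotheses are the following:

- arc stabilizers have nilpotent subgroups of bounded index;
- tripod stabilizers are finitely generated;
- no group fixing a tripod is properly contained in a conjugate of itself;
- ascending chains of groups fixing tripods stabilize.

All four hold here. The conclusion is that either $G$ splits over a group which virtually fixes a tripod, or the tree is a graph of actions of simplicial, Seifert and axial types. In the second case, since the tree is not a line, $G$ splits over a group which contains an arc stabilizer as a normal subgroup with cyclic quotient (loc. cit.). In both cases the edge group is virtually solvable. ∎

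The next lemma is the usual Noetherian argument for linear groups.

**Lemma 14.** *Let $\Gamma$ be finitely generated, and let $\rho\colon\Gamma\to{}^*W$ be induced by homomorphisms $\rho_n\colon\Gamma\to W$.*

*(i) We have $\ker\rho\subset\ker\rho_n$ for almost all $n$.*

*(ii) If $C\leq\Gamma$ and $\rho(C)$ lies in the internal parabolic subgroup given by $(Q_n)$, then $\rho_n(C)\subset Q_n$ for almost all $n$.*

*Proof.* View $W$ as a matrix group through the dual of its standard representation. Then $Q_n$ is the stabilizer of a vector $f_n$ of the Tits cone. Fix a finite symmetric generating set of $\Gamma$. Each condition $\rho_n(\gamma)=1$ or $\rho_n(\gamma)f_n=f_n$ is a polynomial system, independent of $n$, in the coordinates of $f_n$ and the entries of the images of the generators.

By Hilbert's basis theorem, any family of such conditions is equivalent to a finite subfamily. If each of them holds for almost all $n$, they therefore hold simultaneously for almost all $n$. ∎

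### 6.2 Proof of Theorem D

The hypotheses force $W$ to be infinite. List the types of elements of $\mathcal P$ as $J_0=S,J_1,\dots,J_s$, in order of non-increasing cardinality. For internal chambers, write $x\approx_iy$ if $d_P(x,y)$ is finite for all $P\in{}^*\mathcal P$ of type $J_0,\dots,J_i$. We record two facts.

(a) For $i<s$, any $\approx_i$-class $X$ satisfies the assumptions of Section 4 with $J=J_{i+1}$, by (1). The set $V_0$ of $\mathcal T_{J_{i+1}}(X)$ consists of the $\approx_{i+1}$-classes contained in $X$. The stabilizer of a vertex $P\in V_1$ lies in the proper internal parabolic subgroup $N(P)$.

(b) If $x\approx_sy$, then $d(x,y)$ is finite, by Lemma 6.

Let $\rho\colon\Gamma\to{}^*W$ be induced by $(\rho_n)$. Let $T$ be the image of a finite generating set of $\Gamma$, and define $G=\rho(\Gamma)$ and $\lambda$ as in Section 5.2.

Suppose first that $\lambda$ is infinite. By Proposition 12 and Lemma 13, with $k=[W:W_0]$, the group $G$ splits over a virtually solvable subgroup. Hence $\Gamma$ splits over the preimage $C$ of that subgroup. By Lemma 14(i), $\rho_n(C)$ is virtually solvable for almost all $n$. It is then virtually abelian, since $W$ is a CAT(0) group [6, Theorem II.7.8].

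Suppose now that $\lambda$ is finite. Then $G$ stabilizes the $\approx_0$-class of $o$. Let $i$ be maximal such that $G$ stabilizes some $\approx_i$-class $X$.

If $i=s$, choose $x=(x_n)\in X$. By (b), for almost all $n$ the homomorphism $x_n^{-1}\rho_n(\cdot)x_n$ sends the generators into a fixed finite ball. This is impossible, since the $\rho_n$ are pairwise non-conjugate.

Thus $i<s$, and $\Gamma$ acts on the tree $\mathcal T_{J_{i+1}}(X)$. It fixes no vertex of $V_0$, by the maximality of $i$. It fixes no vertex of $V_1$, by (a) and the assumption on parabolic closures. So $\Gamma$ splits nontrivially over the stabilizer $C$ of some edge. By (a) and Lemma 14(ii), $\rho_n(C)$ lies in a proper parabolic subgroup for almost all $n$. ∎

### 6.3 Proof of Theorem C

Every subset of $W$ contains a subset of at most $|S|$ elements with the same parabolic closure, since each enlargement of a parabolic closure raises its rank. It is therefore enough to treat finite sets $T$. Indeed, the result for these bounds their cardinality, and so excludes infinite ones.

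We may conjugate $T$ so that $\mathrm{Pc}(T)=W_J$. The projection of $T$ to a component of $W_J$ has that component as parabolic closure. By Section 2.2, it satisfies the length hypothesis within that component. Since $T$ lies in the product of its projections, we are reduced to the case where $\mathrm{Pc}(T)=W$ is infinite, irreducible and not Euclidean.

Suppose that $(T_n)$ is a sequence of pairwise non-conjugate finite sets of this kind. Let $T$ now denote the corresponding internal set, and define $G$, $\lambda$ and $o$ as in Section 5.2. For each $g\in T\cup T^2$ there is an internal chamber $z$ with $d(z,gz)\leq K$.

*Step 1: $\lambda$ is finite.* Suppose not, and let $g,z$ be as above. For any internal chamber $y$, Lemma 10(iii) gives
$$\delta(y,g^2y)+\delta(gy,gz)\leq\delta(y,gy)+\max\{\delta(g^2y,gz),\,\delta(y,gz)\}+8L.$$
Both terms in the maximum are at most $\delta(y,z)+K$. Hence $\delta(y,g^2y)\leq\delta(y,gy)+K+8L$. So $g$ has no translation axis in $Y$, and is elliptic. By Serre's lemma, the fixed subtrees of any two elements of $T$ meet.

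Let $\bar o\in Y$ be the point containing $o$. Choose $t_0\in T$ with $\delta(o,t_0o)=\lambda$, and let $p$ be the projection of $\bar o$ to $\mathrm{Fix}(t_0)$. It is at distance $1/2$ from $\bar o$. Given $t\in T$, choose $q\in\mathrm{Fix}(t)\cap\mathrm{Fix}(t_0)$. The segment $[\bar o,q]$ passes through $p$, and it enters $\mathrm{Fix}(t)$ at distance at most $1/2$ from $\bar o$. Hence $t$ fixes $p$. So $G$ fixes $p$, contradicting Proposition 12.

*Step 2: $G$ stabilizes an $\approx_i$-class for every $i\leq s$.* The case $i=0$ is Step 1. Let $X$ be a $G$-invariant $\approx_i$-class, with $i<s$. By Lemma 9 and Serre's lemma, every finite subset of $T$ fixes a vertex of $\mathcal T_{J_{i+1}}(X)$.

Choose $T'\subset T$ with at most $|S|$ elements and with parabolic closure ${}^*W$. By (a), it fixes no vertex of $V_1$. Its fixed subtree is therefore a single vertex $c\in V_0$. For each $t\in T$, the set $T'\cup\{t\}$ fixes a vertex, which must be $c$. So $c$ is a $G$-invariant $\approx_{i+1}$-class.

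*Step 3: conclusion.* Let $x=(x_n)$ belong to a $G$-invariant $\approx_s$-class. The maximum of $d(x,tx)$ over $t\in T$ is attained, so it is finite by (b). Thus almost all the sets $x_n^{-1}T_nx_n$ lie in one finite ball, a contradiction. ∎

## 7 Conjugacy of subgroups with property (FA)

### 7.1 Subgroups with a Euclidean component

The arguments in the next lemma follow those used in [8] for $2$-spherical subgroups.

**Lemma 15.** *Let $H\leq W$ have a Euclidean component $E$.*

*(i) The group $H$ is isomorphic to infinitely many pairwise non-conjugate subgroups of $W$.*

*(ii) If $H$ has no nontrivial free abelian normal subgroup, then $\mathbb Z\text{-rk}(H)\leq\mathbb Z\text{-rk}(W)-2$ and $H$ is not generated by reflections.*

*(iii) If $C_W(E)$ is finite, then $H$ is infinite and virtually abelian.*

*Proof.* Write $\mathrm{Pc}(H)=E\times P'$ and $E=\Lambda\rtimes F$. The projection of $H$ to $E$ has parabolic closure $E$, so it is infinite. It therefore meets $\Lambda$ in a nonzero subgroup $\Lambda_H$.

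(i) For $k\geq1$, the map $\theta_k(v,f)=(kv,f)$ is an injective endomorphism of $E$. The group $H_k=(\theta_k\times\mathrm{id})(H)$ is isomorphic to $H$, and its parabolic closure is again $E\times P'$.

An element conjugating $H_k$ to $H_l$ permutes the components of $E\times P'$. By Lemma 3(ii) it normalizes $E$, and so acts on $E$ as an inner automorphism. This automorphism carries $k\Lambda_H$ isometrically onto $l\Lambda_H$. Comparing shortest nonzero vectors gives $k=l$.

(ii) The subgroup $H\cap\Lambda$ is normal in $H$, hence trivial. Any free abelian subgroup of $H$ has a finite index subgroup $A$ whose projection to $E$ lies in $\Lambda$. Then $A\Lambda\cong A\times\Lambda$, and $\Lambda$ has rank at least $2$. This proves the inequality.

Each reflection of $H$ lies in $E$ or in $P'$. If these reflections generated $H$, then $H$ would contain its projection to $E$, and hence $\Lambda_H$. This is impossible.

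(iii) In this case $P'$ is finite, so $E\times P'$ is virtually abelian. ∎

### 7.2 Proof of Theorem A

(i) Let $\rho\colon\Gamma\to W$ have no Euclidean component. After conjugation, $\mathrm{Pc}(\rho(\Gamma))=W_J$ for one of the finitely many $J\subset S$. The projection of $\rho(\Gamma)$ to a component of $W_J$ has that component as parabolic closure. The component is irreducible and not Euclidean, and $\Gamma$ does not split. By Theorem D, the corresponding projection of $\rho$ lies in one of finitely many conjugacy classes under that component. Conjugating in each component separately proves (i).

(ii) One implication follows from (i), and the other from Lemma 15(i).

(iii) The first case is clear. The other two follow from Lemma 15(ii) and (iii). ∎

### 7.3 Counting homomorphisms: proof of Corollary B

Put $b=b(\Gamma,W)$, and let $E=\Lambda\rtimes F$ be as in Section 1.1. Homomorphisms $\Gamma\to E$ correspond to pairs $(u,\varphi)$ with $\varphi\in\mathrm{Hom}(\Gamma,F)$ and $u\in Z^1(\Gamma,\Lambda_\varphi)$. Conjugation by $\Lambda$ fixes $\varphi$ and adds an arbitrary coboundary to $u$. The group $Z^1(\Gamma,\Lambda_\varphi)$ is free abelian of finite rank. Up to multiplicative and additive constants, the norm of $u$ equals the maximal length of the images of the generators.

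*Upper bound.* Consider a class counted by $N(n)$. By Section 2.2, it has a representative whose image has a standard parabolic closure $W_J$ and which sends the generators to elements of length $\leq n$. Write $W_J=E\times P'$, where $E$ is the product of the Euclidean components.

By Theorem A(i), applied to $P'$, the projection to $P'$ lies in a finite set of $P'$-conjugacy classes, independent of $n$. The projection to $E$ is determined, up to conjugacy in $E$, by $\varphi$ and by the class of a cocycle of norm $O(n)$. The group $H^1(\Gamma,\Lambda_\varphi)$ is finitely generated of rank $\leq b$, so there are $O(n^b)$ such classes.

*Lower bound.* The trivial homomorphism gives $N(n)\geq1$, so assume that $b>0$. Choose $(E,\varphi)$ realizing $b$. After discarding components of $E$, we may assume that each component $E_i=\Lambda_i\rtimes F_i$ satisfies $H^1(\Gamma,\Lambda_i\otimes\mathbb R)\neq0$. For each $i$, choose integral cocycles representing a basis of this space.

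The linear combinations of these $b$ cocycles with coefficients in $\{1,\dots,m\}$ give $m^b$ homomorphisms $\Gamma\to E$. They are pairwise non-conjugate under $\Lambda$, and they send the generators to elements of length $O(m)$.

Each of them has infinite projection to every $E_i$, since a finite image would fix a point and make the cocycle a real coboundary. So each image has parabolic closure $E$. An element of $W$ conjugating one of these homomorphisms to another thus normalizes $E$. As in Lemma 15(i), it acts on each $E_i$, and hence on $E$, as an inner automorphism. A conjugacy class under $W$ therefore contains at most $|F|$ of our homomorphisms. This gives $N(n)\geq C^{-1}n^b$ for a suitable $C$. ∎
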